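\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\cP}{\mathcal{P}}

\title{Cell structure of mediangle graphs without oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chepoi, Genevois, and Knauer proved that filling in the gated-antipodal subgraphs of a mediangle graph produces a contractible cell complex. We give a short proof, which uses neither oriented matroids nor a reduction to the bipartite case. Its main step is the downward cell property, which they left open. One ordering of the vertices then shows both that the cells are balls and that the complex of a finite mediangle graph is collapsible.
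\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
Median graphs, quasi-median graphs, and Cayley graphs of Coxeter systems all carry natural contractible cell complexes. Genevois \cite{Ge} gathered these three families in the class of \emph{mediangle graphs} and asked for such a complex in general \cite[Question 7.1]{Ge}. Chepoi, Genevois, and Knauer \cite{CGK} constructed one. A possible application to groups generated by involutions is discussed in \cite{DHT}.

The proof in \cite{CGK}, the only one we know of, has two parts. The first shows that bipartite mediangle graphs are tope graphs of finitary Complexes of Oriented Matroids (COMs). It relies on the characterization of these tope graphs by Knauer and Marc \cite{KM}, on the topology of oriented matroids to see that cells are balls, and on the contractibility of COMs \cite{BCK}. The second part reduces the general case to the bipartite one, using angles between hyperplanes and gated amalgams along right hyperplanes. We replace both parts by one direct argument.

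\subsection{Main results}
If $G$ is the $1$-skeleton of a complex $X(G)$ and $F$ is an induced subgraph, write $X(F)$ for the subcomplex formed by the cells having all their vertices in $F$. Gated-antipodal subgraphs are recalled in Definition~\ref{def:ga}. We prove \cite[Theorem 1]{CGK} in the following detailed form, with no finiteness or countability assumption.

\begin{theorem}{\sf (The contractible complex)}\label{thm:main}
Every mediangle graph $G$ is the $1$-skeleton of a contractible regular CW complex $X(G)$ with the following properties.
\begin{enumerate}[(a)]
\item If $F$ is a gated-antipodal subgraph, then $X(F)$ is, as a cell complex, the product of a closed cell and finitely many (possibly infinite) simplices. If $F$ is finite, then $X(F)$ is a single closed cell.
\item These subcomplexes $X(F)$ cover $X(G)$, and a nonempty intersection of two of them is again one of them.
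\item The $1$-skeleton of a closed cell is gated-antipodal whenever it is gated, and always when $G$ is bipartite.
\end{enumerate}
If $G$ is finite, then $X(G)$ is collapsible.
\end{theorem}

The ``cells'' in the statement of \cite{CGK} are the pieces $X(F)$, whose $1$-skeleta are exactly the gated-antipodal subgraphs. A CW structure must also contain their faces, and these need not be gated: consider a side of a triangle.

All the CW cells have a simple description. Call \emph{polygon} a triangle or a convex even cycle. Call a nonempty convex subgraph $A$ \emph{round} if any two adjacent edges of $A$ lie on a polygon contained in $A$. The closed cells of $X(G)$ will correspond to the finite round subgraphs. They are supplied by the next theorem, in which $N_A(z)$ is the set of neighbors of $z$ in $A$. It answers \cite[Question 3]{CGK}, with cells understood in the CW sense.

\begin{theorem}{\sf (The downward cell property)}\label{thm:down}
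Let $z,u$ be vertices of a mediangle graph, and let $S$ be a finite set of neighbors of $z$ with $d(s,u)\le d(z,u)$ for all $s\in S$. Then exactly one round subgraph $A=A(z,S)$ contains $z$ and satisfies $N_A(z)=S$. It is finite, and it lies in $[z,u]$ if $S$ does.
\end{theorem}

\subsection{A few words about the proofs}
Consider the hyperplanes that a geodesic from $z$ to $w$ can cross first. We show that any one of them can be postponed until all the others have been crossed (Lemma~\ref{lem:postpone}). Now take $w$ as close to $z$ as possible beyond a prescribed set of such hyperplanes. Each of them is then incident to $w$ as well. So when $z$ moves across one of them, $w$ can follow and remain opposite to it. Repeating this move sweeps out a cell and gives Theorem~\ref{thm:down}.

By Theorem~\ref{thm:down}, the faces of a cell at a vertex form a Boolean lattice, as in a simple polytope. We order the vertices starting from a base point. Read forwards, the order shells the dual of each cell, so cells are balls. Read backwards, it collapses the complex.

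No result of \cite{CGK} is used. About mediangle graphs we quote only Theorem~\ref{thm:Ge} below, which is background in \cite{CGK} too. Several ideas have well-known models. Theorem~\ref{thm:down} extends Mulder's downward cube property \cite{Mu} and the finiteness of the subgroup generated by a descent set in a Coxeter group, on which Davis bases the contractibility of his complex \cite{Da}. Lemma~\ref{lem:postpone} is a graph version of semidistributivity for simplicial arrangements \cite{Re} and of Dyer's join orthogonality property \cite{Dy}. The shelling imitates those of Coxeter complexes \cite{Bj2} and of duals of simple polytopes \cite{Ka}. For simple polytopes, the fact that uniqueness of sinks can be tested on $2$-faces is in \cite{JKK}. The complex itself, the product structure in (a), and the use of Whitehead's theorem come from \cite{CGK}.

\section{Preliminaries}

\subsection{Graphs}
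Graphs are simple and connected, and may be infinite. We identify a vertex set with the subgraph it induces. The \emph{interval} $[u,v]$ is the set of vertices on geodesics from $u$ to $v$. A set $A$ is \emph{convex} if $[u,v]\subseteq A$ for all $u,v\in A$. It is \emph{gated} if every vertex $o$ has a \emph{gate} in $A$, that is, a vertex $g\in A$ with $g\in[o,x]$ for all $x\in A$. A gated set is convex, and it is \emph{triangle-closed}: it contains every triangle of which it contains an edge. The \emph{gated hull} of a set is the smallest gated set containing it.

In an oriented graph, $x$ \emph{leads to} $y$ if there is a directed path, possibly trivial, from $x$ to $y$.

\begin{lemma}[Newman \cite{Ne}]\label{lem:newman}
Suppose that a connected graph is oriented with no infinite directed walk, and that any two out-neighbors of a vertex lead to a common vertex. Then there is a unique sink, and every vertex leads to it.
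\end{lemma}

\begin{proof}
Every vertex leads to a sink. By well-founded induction it leads to only one: if this holds for its out-neighbors, then their sinks agree by hypothesis. Hence adjacent vertices lead to the same sink.
\end{proof}

\subsection{Mediangle graphs}

\begin{definition}[Mediangle graphs \cite{Ge}]
A graph is \emph{mediangle} if it has no induced $K_4$ minus an edge, distinct convex even cycles share at most one edge, and the following hold for every vertex $u$.
\begin{description}
\item[(Triangle Condition)] Two adjacent vertices equidistant from $u$ have a common neighbor closer to $u$.
\item[(Cycle Condition)] If distinct neighbors $x,y$ of $z$ are closer to $u$ than $z$ is, then $zx$ and $zy$ lie on a convex even cycle whose vertex $\bar z$ opposite to $z$ is in $[x,u]\cap[y,u]$.
\end{description}
\end{definition}

Both arcs of this cycle from $z$ to $\bar z$ are geodesics, so the cycle lies in $[z,u]$. It follows that convex subgraphs inherit all four conditions. Since convex cycles are induced, the definition also shows that \emph{two adjacent edges lie on at most one polygon}. A polygon is a \emph{square} if it has length $4$ and is \emph{long} if it has length greater than $4$.

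From now on, $G=(V,E)$ is mediangle. Declare two edges related if they lie in a triangle or are opposite in a convex even cycle. The classes of the generated equivalence relation are the \emph{hyperplanes}. The \emph{sectors} of a hyperplane $J$ are the components left after deleting its edges. Let $x_J$ be the sector containing the vertex $x$, and put $\Sep(x,y)=\{J: x_J\ne y_J\}$.

\begin{theorem}[{\cite[Theorems 3.5 and 3.9]{Ge}}]\label{thm:Ge}
Long polygons are gated. A maximal complete subgraph whose edges lie in a hyperplane $J$ has exactly one vertex in each sector of $J$. For all vertices $x,y$, one has $d(x,y)=|\Sep(x,y)|$.
\end{theorem}

We identify a vertex $x$ with its family of \emph{coordinates} $(x_J)$. An edge of $J$ changes the coordinate $J$ and no other. Say that $J$ is \emph{incident} to $x$ if it contains an edge at $x$. Say that $J$ and its edges are \emph{thin} if $J$ has two sectors, and \emph{thick} otherwise. Theorem~\ref{thm:Ge} has the following immediate consequences.

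\begin{itemize}
\item[(H1)] We have $x\in[u,v]$ if and only if $x_J\in\{u_J,v_J\}$ for all $J$. Hence every \emph{box}, meaning a set of the form $\{x\in V: x_J\in T_J\text{ for all }J\}$, is convex. Intervals are boxes. Four vertices form a square exactly when they take the values $\{p,q\}\times\{p',q'\}$ in two coordinates and agree in the others.
\item[(H2)] If $J$ is incident to $x$, then replacing $x_J$ by any sector of $J$ gives a vertex of $G$.
\item[(H3)] All edges of a long polygon are thin. Indeed, a thick edge lies in a triangle, and gated sets are triangle-closed.
\end{itemize}

\subsection{Cell complexes}
Besides Whitehead's theorem \cite[Theorem 4.5]{Ha}, we need three textbook facts; see \cite[Sections 11 and 12]{Bj3}. We write $|\cP|$ for the order complex of a poset $\cP$.

\begin{itemize}
\item[(T1)] If every $\cP_{<A}$ is finite and $|\cP_{<A}|$ is a sphere (possibly empty), then the cones $|\cP_{\le A}|$ are the closed cells of a regular CW complex with face poset $\cP$. A regular CW complex is determined by its face poset \cite{Bj1}.
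\item[(T2)] Let $\Delta$ be a finite simplicial complex whose maximal simplices all have $n\ge1$ vertices. A \emph{shelling} is a linear order on them such that, whenever $\sigma<\tau$, some $\rho<\tau$ satisfies $\sigma\cap\tau\subseteq\rho\cap\tau$ and $|\rho\cap\tau|=n-1$. If $\Delta$ has a shelling and each simplex with $n-1$ vertices lies in exactly two maximal simplices, then $\Delta$ is a PL $(n-1)$-sphere \cite{DK}.
\item[(T3)] If a cell of a regular CW complex is a proper face of exactly one cell, then deleting these two open cells, an \emph{elementary collapse}, preserves the homotopy type.
\end{itemize}

\section{Round subgraphs and the downward cell property}

In Subsection~\ref{sec:round} we collect the elementary properties of round subgraphs. We construct such subgraphs in Subsection~\ref{sec:flats} and deduce Theorem~\ref{thm:down} in Subsection~\ref{sec:down}.

\subsection{Round subgraphs}\label{sec:round}

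\begin{lemma}\label{lem:round}
Let $A$ be round and let $v\in A$.
\begin{enumerate}[(i)]
\item If $B$ is round and contains $v$ and $N_A(v)$, then $A\subseteq B$.
\item If $B$ contains $v$ and is either round or a box constraining only thick coordinates, then $A\cap B$ is round.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s\in N_A(v)$ and $r\in N_A(s)\setminus\{v\}$. The edges $sv,sr$ lie on a polygon $C\subseteq A$. Both edges of $C$ at $v$ are in $B$, so $C\subseteq B$ by uniqueness of polygons. Thus $B$ contains $s$ and $N_A(s)$, and we conclude because $A$ is connected.

(ii) The set $A\cap B$ is convex, and two adjacent edges in it lie on a polygon $C\subseteq A$. If $B$ is round, then $C\subseteq B$ by uniqueness. If $B$ is a box as stated, then $C\subseteq B$ holds trivially for a triangle, by convexity for a square, and by (H3) for a long polygon.
\end{proof}

Fix a vertex $o$. For each hyperplane $J$, well-order its sectors with $o_J$ least, and direct each edge of $J$ towards the end with the smaller $J$-coordinate. We call the result an \emph{$o$-orientation}. It has no infinite directed walk, since from a vertex $x$ only the finitely many coordinates in $\Sep(x,o)$ can decrease. If one end of an edge is closer to $o$ than the other, as is always the case for a thin edge, then the edge points to that end.

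\begin{lemma}\label{lem:sink}
In an $o$-orientation, a round subgraph $A$ has a unique sink $g$, and $g_J\le x_J$ for all $x\in A$ and all $J$. If $A$ is finite, then it also has a unique source $h$, and $x_J\le h_J$ for all $x\in A$ and all $J$.
\end{lemma}

\begin{proof}
Every polygon has exactly one source and one sink. Indeed, a triangle is ordered by one coordinate, and opposite sides of a square point the same way. A long polygon is gated and has thin edges, so all its edges point towards the gate of $o$.

Two edges leaving a vertex in $A$ therefore begin two directed paths in $A$ to the sink of their polygon. Lemma~\ref{lem:newman} gives the first claim, as coordinates never increase along directed paths. For finite $A$, the same argument applies with all arrows reversed.
\end{proof}

\subsection{Flats}\label{sec:flats}
For vertices $z,w$, put
\[
F(z,w)=\{x\in V:\Sep(z,x)\subseteq\Sep(z,w)\},\qquad
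D(z,w)=\{J\in\Sep(z,w): J\text{ is incident to }z\}.
\]
We call $F(z,w)$ a \emph{flat}. It is a box containing $[z,w]$, and equals $[z,w]$ when all hyperplanes are thin. The neighbors of $z$ in it are all those across the hyperplanes of $D(z,w)$. If $x\in F(z,w)$, then $F(z,x)\subseteq F(z,w)$, with equality exactly when $d(z,x)=d(z,w)$.

A vertex $v$ is a \emph{pole} of a flat $F$ if $F=F(v,v')$ for some $v'$. A flat is \emph{spherical} if all its vertices are poles. We will see in Lemma~\ref{lem:ga} that this is another way of saying gated-antipodal.

\begin{lemma}\label{lem:polygon}
Any two edges of a flat at one of its poles lie on a polygon contained in the flat. In particular, spherical flats are round.
\end{lemma}

\begin{proof}
Let $zs\in J$ and $zt\in K$ be distinct edges of $F(z,w)$. If $J=K$, then $z,s,t$ form a triangle. Otherwise, (H2) gives neighbors $s',t'\in[z,w]$ of $z$ across $J$ and $K$. By the Cycle Condition, $zs'$ and $zt'$ lie on an even polygon $C\subseteq[z,w]$. If $C$ is long, then $s=s'$ and $t=t'$ by (H3). If $C$ is a square, then $J$ is incident to $t'$. Replacing $t'_J$ by $s_J$ gives a neighbor of $s$ across $K$. We may therefore replace $s_K$ by $t_K$, and the resulting vertex of $F(z,w)$ completes $s,z,t$ to a square.
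\end{proof}

\begin{lemma}\label{lem:postpone}
For every $J\in D(z,w)$, some geodesic from $z$ to $w$ crosses $J$ after all the other hyperplanes of $D(z,w)$.
\end{lemma}

\begin{proof}
Let $s\in[z,w]$ be the neighbor of $z$ across $J$, and consider the box $Y=\{x\in[z,w]:x_J=z_J\}$. On $Y$ we have $d(s,\cdot)=d(z,\cdot)+1$. Direct the edges of $Y$ towards $w$. We check the hypothesis of Lemma~\ref{lem:newman}.

Let $a,b$ be distinct out-neighbors of $x$ in $Y$. The Cycle Condition gives an even polygon $C$ through $xa,xb$ whose vertex $\bar x$ opposite to $x$ lies in $[a,w]\cap[b,w]$. It suffices to show $\bar x_J=z_J$, for then $a$ and $b$ both lead to $\bar x$ in $Y$. If $C$ is a square, this holds because $\bar x\in[a,b]$. If $C$ is long, then it is gated. The gate of $s$ in $C$ is $x$, since both neighbors $a,b$ of $x$ in $C$ are farther from $s$. Hence $x\in[s,\bar x]$, and $x_J\ne s_J$ forces $\bar x_J=x_J=z_J$.

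So all vertices of $Y$ lead to a sink $y$. Each hyperplane of $D(z,w)\setminus\{J\}$ separates $z$ from one of its neighbors in $Y$, and therefore from $y$. On the other hand, $J$ does not separate $z$ from $y$. Any geodesic from $z$ to $w$ through $y$ is as required.
\end{proof}

\begin{proposition}\label{prop:spherical}
For all vertices $z,u$ and every $\mathcal D\subseteq D(z,u)$, there is a spherical flat $F(z,w)$ with $D(z,w)=\mathcal D$.
\end{proposition}

\begin{proof}
Say that a flat $F$ is \emph{tight at $v$} if $v$ is a pole of $F$ and no flat with pole $v$ that is properly contained in $F$ contains $N_F(v)$.

Stopping the geodesic of Lemma~\ref{lem:postpone} just before $J$ removes $J$, and nothing else, from $D(z,\cdot)$. By repeating this, we pass from $u$ to a vertex $w$ with $D(z,w)=\mathcal D$. Choose such a $w$ closest to $z$. Then $F(z,w)$ is tight at $z$. As flats are connected, the second of the following two steps completes the proof.

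\smallskip\noindent
\emph{Step 1. If a flat $F$ is tight at $v$, then every $s\in N_F(v)$ is a pole of $F$.}

Write $F=F(v,v')$ and let $J$ be the hyperplane of $vs$. Take a geodesic from $v$ to $v'$ that crosses $J$, from $y$ to $y'$ say, after the rest of $D(v,v')$. Then $N_F(v)\subseteq F(v,y')\subseteq F$, so $F=F(v,y')$ by tightness. Choose $s'\in\{y,y'\}$ with $s'_J\neq s_J$. Then $\Sep(s,s')=\Sep(v,y')$, and $s$ agrees with $v$ outside this set. Thus $F(s,s')=F$.

\smallskip\noindent
\emph{Step 2. If a flat $F$ is tight at $v$, then it is tight at every $s\in N_F(v)$.}

By Step 1, there is a minimal flat $F'\subseteq F$ with pole $s$ that contains $N_F(s)$. It is tight at $s$. By Step 1 applied to $F'$, the vertex $v$ is a pole of $F'$. Let $t\in N_F(v)\setminus\{s\}$. By Lemma~\ref{lem:polygon}, the edges $vs,vt$ lie on a polygon $C\subseteq F$. Both edges of $C$ at $s$ are in $F'$, so $C\subseteq F'$ by Lemma~\ref{lem:polygon} and uniqueness of polygons. Hence $N_F(v)\subseteq F'$, and tightness at $v$ gives $F'=F$.
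\end{proof}

\subsection{Proof of Theorem~\ref{thm:down}}\label{sec:down}
Uniqueness follows from Lemma~\ref{lem:round}(i). Let $\mathcal D$ be the set of hyperplanes of the edges $zs$ with $s\in S$. The hypothesis on $S$ says that $S\subseteq F(z,u)$, or equivalently that $\mathcal D\subseteq D(z,u)$. Let $F$ be the spherical flat given by Proposition~\ref{prop:spherical}, and put
\[
A=\bigl\{x\in F:\ x_J\in\{y_J:y\in S\cup\{z\}\}\text{ for every thick }J\bigr\}.
\]
By Lemmas~\ref{lem:polygon} and~\ref{lem:round}(ii), $A$ is round. It is finite, since only finitely many coordinates vary on $F$ and each takes finitely many values on $A$. We have $N_A(z)=S$: across a thin hyperplane of $\mathcal D$ the vertex $z$ has only one neighbor, and across a thick one we have kept exactly the neighbors in $S$. Finally, if $S\subseteq[z,u]$, then we can carry out the construction in the convex, hence mediangle, subgraph $[z,u]$. \qed

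\begin{corollary}\label{cor:boolean}
Let $A$ be a finite round subgraph and let $v\in A$. Then $A$ lies in a flat with pole $v$. The map $S\mapsto A(v,S)$ is an isomorphism from the poset of subsets of $N_A(v)$ to the poset of round subgraphs $B$ with $v\in B\subseteq A$.
\end{corollary}

\begin{proof}
Let $h$ be the source of $A$ in a $v$-orientation. If $h_J=v_J$, then $x_J=v_J$ for all $x\in A$ by Lemma~\ref{lem:sink}. Thus $A\subseteq F(v,h)$, and Theorem~\ref{thm:down} applies to every $S\subseteq N_A(v)$. The rest is Lemma~\ref{lem:round}(i).
\end{proof}

\section{The cell complex}

We build $X(G)$ in Subsection~\ref{sec:balls} and contract it in Subsection~\ref{sec:collapse}. The last two subsections match its cells with the gated-antipodal subgraphs. Let $\cP$ be the poset of finite round subgraphs of $G$ under inclusion, and fix an $o$-orientation. Since there are no directed cycles, every finite vertex set has an \emph{admissible order}: a linear order in which each edge points to its earlier end.

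\subsection{Cells are balls}\label{sec:balls}

\begin{proposition}\label{prop:sphere}
Every $A\in\cP$ is a regular graph. If its degree is $n$, then $|\cP_{<A}|$ is a PL $(n-1)$-sphere.
\end{proposition}

\begin{proof}
We may assume that $A$ has an edge. Call the maximal elements of $\cP_{<A}$ \emph{facets}. For $B\in\cP_{\le A}$, let $\sigma(B)$ be the set of facets containing $B$. For each $v\in A$, the interval of $\cP$ between $\{v\}$ and $A$ is Boolean by Corollary~\ref{cor:boolean}, and its meets are intersections by Lemma~\ref{lem:round}(ii). So $\sigma$ maps this interval bijectively onto the subsets of $\sigma(v)$, and each $B\ne A$ is the intersection of the facets in $\sigma(B)$. Consequently, $\sigma$ is an inclusion-reversing isomorphism from $\cP_{\le A}$ onto a simplicial complex $\Delta$, with $\sigma(A)=\varnothing$. The barycentric subdivision of $\Delta$ is $|\cP_{<A}|$.

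The maximal simplices of $\Delta$ are the $\sigma(v)$, and $|\sigma(v)|=|N_A(v)|$. The faces of codimension one in $\sigma(v)$ are the $\sigma(vs)$, for the edges $vs$ of $A$. Such a face lies in exactly two maximal simplices, $\sigma(v)$ and $\sigma(s)$, and has codimension one in both. Since $A$ is connected, all the $\sigma(v)$ have the same size $n$.

By (T2), it remains to see that an admissible order on $A$ is a shelling. Let $u<v$, and write $\sigma(u)\cap\sigma(v)=\sigma(B)$, so that $u,v\in B$. The first vertex of $B$ is a sink of $B$, and it is the only one by Lemma~\ref{lem:sink}. Hence $v$ has a neighbor $s<v$ in $B$, and $\sigma(B)\subseteq\sigma(vs)=\sigma(s)\cap\sigma(v)$.
\end{proof}

By (T1), $\cP$ is the face poset of a regular CW complex, and this is our $X(G)$. The round subgraphs of degrees $0$ and $1$ are the vertices and edges of $G$. So $X(G)$ has $1$-skeleton $G$, and the closed cell $X(A)$ has $1$-skeleton $A$.

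\subsection{Contractibility}\label{sec:collapse}

\begin{proposition}\label{prop:collapse}
The complex $X(G)$ is contractible. It is collapsible if $G$ is finite.
\end{proposition}

\begin{proof}
Suppose first that $G$ is finite. List its vertices as $v_1,\dots,v_m$ in an admissible order, and put $X_k=X(\{v_1,\dots,v_k\})$. Every vertex other than $o$ has an out-neighbor, so $v_1=o$. Let $k\ge2$, let $v=v_k$, and let $S\ne\varnothing$ be the set of out-neighbors of $v$. None of them is farther from $o$ than $v$ is, so $A(v,T)$ exists for every $T\subseteq S$ by Theorem~\ref{thm:down}.

By Lemma~\ref{lem:sink}, the last vertex of a finite round subgraph is its only source. So the cells of $X_k$ that are not in $X_{k-1}$ are those with source $v$, namely the $A(v,T)$ with $T\subseteq S$. Fix $s\in S$. Delete the pairs $A(v,T)\subset A(v,T\cup\{s\})$, for $T\subseteq S\setminus\{s\}$, in order of decreasing $|T|$. Each deletion is an elementary collapse. Thus $X_k$ collapses to $X_{k-1}$, and $X(G)$ collapses to $o$.

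In general, a compact subset of $X(G)$ lies in a finite subcomplex. The smallest box $Y$ containing the vertices of this subcomplex is a finite convex subgraph. It is mediangle, and its round subgraphs are those of $G$ contained in it. So $X(Y)$ is contractible by the finite case and (T3). All homotopy groups of $X(G)$ are therefore trivial, and Whitehead's theorem applies.
\end{proof}

\subsection{Gated-antipodal subgraphs}

\begin{definition}[Gated-antipodal subgraphs \cite{CGK}]\label{def:ga}
A nonempty subgraph $F$ is \emph{gated-antipodal} if each $v\in F$ has a partner $v'\in F$ such that $F$ is the gated hull of $\{v,v'\}$ and every hyperplane with an edge in $F$ belongs to $\Sep(v,v')$.
\end{definition}

\begin{lemma}\label{lem:ga}
The gated-antipodal subgraphs are exactly the spherical flats.
\end{lemma}

\begin{proof}
A gated set containing $v$ and $v'$ contains $F(v,v')$. Indeed, the gate $g$ of a vertex $x\in F(v,v')$ satisfies $g_J\in\{x_J,v_J\}\cap\{x_J,v'_J\}=\{x_J\}$ for every $J$.

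Let $F$ be gated-antipodal, and let $v'$ be a partner of $v\in F$. Then $F(v,v')\subseteq F$ by this remark. The reverse inclusion follows from the condition on hyperplanes, since $F$ is connected. So $F$ is a spherical flat.

Conversely, let $F$ be a spherical flat. By the same remark, we only have to prove that $F$ is gated. Given any vertex $p$, let $g$ be the sink of $F$ in a $p$-orientation. Suppose that $x\in F$ and $x_J\ne g_J$. Then $F$ contains an edge of $J$, so by (H2) it contains a vertex with $J$-coordinate $p_J$. Lemma~\ref{lem:sink} gives $g_J=p_J$. Thus $g\in[p,x]$ by (H1).
\end{proof}

The last lemma is needed only to describe the pieces $X(F)$ that contain infinite cliques.

\begin{lemma}\label{lem:product}
Let $A$ be round, let $J$ be thick, and let $x,y\in A$. Then replacing $y_J$ by $x_J$ in $y$ gives a vertex of $A$.
\end{lemma}

\begin{proof}
For $v\in A$, let $L(v)$ be the set of sectors that give a vertex of $A$ when substituted for $v_J$. It suffices to show that $L(v)\subseteq L(w)$ for every edge $vw$ of $A$. This is clear if $vw\in J$. Otherwise, let $vv'$ be an edge of $A$ in $J$. The polygon through $vv',vw$ is not a triangle, and it is not long by (H3). So it is a square in $A$, and its fourth vertex shows that $v'_J\in L(w)$.
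\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In view of Propositions~\ref{prop:sphere} and~\ref{prop:collapse} and Lemma~\ref{lem:ga}, it remains to prove (a)--(c) for spherical flats.

For (a), let $F$ be a spherical flat. It is round, so $X(F)$ is a closed cell if $F$ is finite. In general, finitely many thick coordinates vary on $F$. Fixing their values gives a finite subgraph $F_0$, which is round by Lemma~\ref{lem:round}(ii). By Lemma~\ref{lem:product}, $F$ is the Cartesian product of $F_0$ with complete graphs $K_1,\dots,K_r$, one for each of these coordinates. By the same two lemmas, every round subgraph of $F$ is the product of a round subgraph of $F_0$ with nonempty subsets of the $K_i$. Conversely, every such product is round, since it is convex and adjacent edges in different factors span a square. So $X(F)$ has the face poset of the product of the cell $X(F_0)$ with the simplices on $K_1,\dots,K_r$, and (T1) gives (a).

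For (b) and (c), let $A$ be either a finite round subgraph or a nonempty intersection of two spherical flats, and let $v\in A$. In both cases $A$ is round and lies in a flat with pole $v$, by Corollary~\ref{cor:boolean} and Lemma~\ref{lem:round}(ii). Apply Proposition~\ref{prop:spherical} at $v$ to the hyperplanes of the edges of $A$ at $v$. We obtain a spherical flat $F$ containing $v$ and $N_A(v)$, so $A\subseteq F$ by Lemma~\ref{lem:round}(i). Hence the pieces $X(F)$ cover $X(G)$. If $A$ is triangle-closed, then $N_F(v)=N_A(v)$, and so $A=F$. This is the case when $A$ is gated, when $G$ is bipartite, and when $A$ is an intersection of two spherical flats, as these are gated. \qed

\section{Final remarks}

The poset $\cP$ involves no choices, so every automorphism of $G$ extends to $X(G)$, as the group-theoretic applications in \cite{CGK} require. That paper also proves that bipartite mediangle graphs are tope graphs of COMs and that their cells are simplicial oriented matroids \cite[Theorems 2 and 3]{CGK}. We have neither used nor reproved these identifications.

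Our collapse depends on a base point and on further choices, so it does not settle the fixed cell property asked for in \cite[Question 4]{CGK}. It suggests the following stronger question for finite groups.

\begin{question}{\sf (Fixed sets)}
If a finite group acts on a mediangle graph $G$, is its set of fixed points in $X(G)$ nonempty and contractible?
\end{question}

\end{document}
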